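# Independence of condensation and superfluidity in the exact ground state of a spin-orbit-coupled Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the condensed density and superfluid density tensor of a two-component Fermi gas with contact attraction from its many-body Hamiltonian, without a mean-field assumption. The gas occupies a periodic box of any fixed size in units of the pair size. We take the limit of strong spin-orbit coupling (SOC), of Rashba type in two dimensions (2D) or Weyl type in three (3D), and allow a weak anisotropy. Across the whole BCS-BEC crossover, we prove that the ground state has exactly one pair condensate and a positive superfluid fraction tensor of unit trace. Isotropic SOC raises the condensed fraction monotonically toward one, while the superfluid fraction is $1/2$ in 2D and $1/3$ in 3D. With anisotropy, every condensed fraction in $(0,1)$ occurs together with every positive diagonal tensor of unit trace. An almost complete condensate can therefore have an arbitrarily small superfluid fraction in one direction.

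---

*Introduction.* SOC changes a Fermi superfluid in several basic ways. It mixes a triplet component into singlet pairs [1]. It gathers the low-energy states on a ring or sphere in momentum space, so that even a weak attraction can drive a BCS-BEC crossover [2]. It also breaks Galilean invariance, so the superfluid density need not equal the total density at zero temperature.

Zhou and Zhang [3] found in mean-field theory that Rashba SOC enhances condensation and suppresses superfluidity, with a smallest superfluid fraction of $1/2$. Related mean-field work treated the condensate [4], the stiffness and pair mass [5–7], quantum geometry [8] and anisotropic SOC [9]. Corrections have been studied through induced interactions [10] and quantum Monte Carlo [11]. Exact results are known for reduced pairing Hamiltonians [12–14], for the stiffness of special flat-band models [15], and for dilute bosons in the Gross-Pitaevskii limit [16]. They do not cover a spin-orbit-coupled Fermi gas with the full contact interaction.

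In this Letter we obtain both quantities for the exact ground state of that gas at strong SOC. As in Ref. [16], the particle number tends to infinity in a box of fixed size. We keep every scattering channel and use no symmetry-breaking source. The result proves the opposite effect of Ref. [3] in this limit. It also shows that the floor $1/2$ is lost under an arbitrarily small Dresselhaus admixture, and it determines all the values that the two quantities can take together.

*The model.* We set $\hbar=m=1$ and $d=2,3$. In a periodic box of volume $V=L^d$, the single-particle Hamiltonian is

$$h(\mathbf p)=\frac{p^2+\lambda^2}{2}+\sum_{i=1}^d\lambda_i\sigma_ip_i,\qquad \lambda_i^2=\lambda^2-2U_i,\quad U_i\ge0. \tag{1}$$

For $U_i=0$ this is Rashba SOC in 2D, up to a spin rotation, and Weyl SOC in 3D. In 2D, $U_1\ne U_2$ adds a Dresselhaus term. With a phase twist $\mathbf q$ on each atom, the grand-canonical Hamiltonian is

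$$H(\mathbf q)=\sum_{\mathbf p}c^\dagger_{\mathbf p}[h(\mathbf p+\mathbf q)-\mu]c_{\mathbf p}+H_I,\qquad H_I=-g\int d^dr\,\psi_\uparrow^\dagger\psi_\downarrow^\dagger\psi_\downarrow\psi_\uparrow . \tag{2}$$

Here $g>0$ and $\mathbf p\in(2\pi/L)\mathbb Z^d$. The contact interaction is regularized by a cutoff $p\le b\lambda$ with fixed $b\ge2$.

Write $\mathbf e=\mathbf p/p$, $U(\mathbf e)=\sum_iU_ie_i^2$ and $\lambda_{\mathbf e}^2=\lambda^2-2U(\mathbf e)$. The helicity bands are

$$\epsilon_\pm(\mathbf p)=\tfrac12(p\pm\lambda_{\mathbf e})^2+U(\mathbf e). \tag{3}$$

Let $D$ be the number of lower-band modes per unit radial momentum at $p=\lambda$, and define $G$ by

$$D=\frac{V|S^{d-1}|\lambda^{d-1}}{(2\pi)^d},\qquad g=\frac{GV}{D}. \tag{4}$$

We let $\lambda\to\infty$ with $L,b,G,U_i,\mu$ fixed. After rescaling lengths, this is the limit of weak attraction at fixed SOC. For $U_i=0$ the pair size is of order $1/G$, and $GL$ is arbitrary.

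Let $\Omega(\mathbf q)$ be the lowest eigenvalue of $H(\mathbf q)$. Its response to the twist defines the superfluid tensor [17]. A ground state is a lowest eigenvector of $H(0)$ with a definite particle number $N$. Its condensed number is the largest eigenvalue of the two-body density matrix [18],

$$N_c=\max_\phi\langle B_\phi^\dagger B_\phi\rangle,\qquad B_\phi=\sum_{ij}\phi^*_{ij}c_jc_i. \tag{5}$$

Here $i,j$ label modes, and $\phi$ is antisymmetric with $\sum|\phi_{ij}|^2=1$.

*Mean-field theory.* Put $x=p-\lambda$, and let $\int F$ denote the integral of $F(x,\mathbf e)$ over $x\in\mathbb R$, averaged over $\mathbf e$. For real $\bar\mu$ and $\Delta>0$, set

$$\xi=\frac{x^2}2+U(\mathbf e)-\bar\mu,\qquad E=\sqrt{\xi^2+\Delta^2},\qquad v^2=1-u^2=\frac{E-\xi}{2E}.$$

The gap and number equations are

$$\frac G4\int\frac1E=1,\qquad \nu=\int v^2,\qquad \mu=\bar\mu-\frac{G\nu}2 . \tag{6}$$

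Every pair $(\bar\mu,\Delta)$ solves them for one $G$ and one $\mu$. The last term is the Hartree shift, which is absent from Ref. [3] but survives in our limit. Define

$$f_c=\frac1\nu\int u^2v^2,\qquad f_i=\frac1\nu\int e_i^2v^2 . \tag{7}$$

Our main result is that these are the exact fractions.

**Theorem.** *Fix $L,b,U_i$ and a solution of Eq. (6), and let $\lambda\to\infty$. For any choice of ground states,*

$$N/D\to\nu,\qquad N_c/N\to f_c, \tag{8}$$

*and all other eigenvalues of the two-body density matrix are $o(N)$. There are also $q_0,C>0$ such that, for each fixed $|\mathbf q|\le q_0$,*

$$-C|\mathbf q|^4-o(1)\le\frac{\Omega(\mathbf q)-\Omega(0)}{N}-\frac12\sum_if_iq_i^2\le o(1). \tag{9}$$

The proof uses a shell half-width $W$ and a transfer cutoff $R$, both large. We let $\lambda\to\infty$, then $R\to\infty$, then $W\to\infty$. The symbol $\mathfrak r$ stands for any remainder with $\mathfrak r/D\to0$ in this limit, uniformly in the states considered. The positive constants $C,c$ are independent of $\lambda,R,W$, while $C_W$ may depend on $W$. The symbols $O$ and $o$ refer to $\lambda\to\infty$ at fixed $W,R$.

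Let $S$ be the set of lower-band modes with $|x|\le W$, and let $M=|S|=O(D)$. For continuous $F$,

$$\frac1D\sum_{\mathbf p\in S}F(x,\mathbf e)\to\int_{|x|\le W}F . \tag{10}$$

To see this, first take $F$ smooth and compactly supported, and apply Poisson summation. The Fourier term at $\mathbf r\in L\mathbb Z^d\setminus\{0\}$ is at most a constant times $D|\mathbf r|^{-d-1}$. It is also $o(D)$, by the Riemann-Lebesgue lemma in $\mathbf e$. Only $\mathbf r=0$ survives, and approximation from above and below gives Eq. (10).

*Reduction to a shell.* Let $|\mathbf q|\le1$, and let $\Psi$ be normalized with $\langle H(\mathbf q)\rangle\le0$. A lowest eigenvector qualifies, since the vacuum has zero energy. Let $T$ be the expectation of the second-quantized $h(\mathbf p+\mathbf q)$.

Label the eigenmodes of $h(\mathbf p+\mathbf q)$ by $x=p-\lambda$ in the lower band and $x=p+\lambda$ in the upper band. Put $S_0=S$. For $j\ge1$, let $S_j$ contain the modes with $2^{j-1}W<|x|\le2^jW$. Then $|S_j|\le C2^jWD$, and the energies in $S_j$ exceed $c4^jW^2$ for $j\ge1$.

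Split $\psi=\sum_j\psi_j$ accordingly, and let $N_j$ count the particles in $S_j$. Since $\|\psi_{i\sigma}(\mathbf r)\|^2\le|S_i|/V$, for $i\le j$ and $j\ge1$ we have

$$g\int d^dr\,\|\psi_{i\sigma}\psi_{j\sigma'}\Psi\|^2\le C2^iW\langle N_j\rangle\le C2^i4^{-j}T/W .$$

The square roots of these bounds are summable over $i\le j$. If $H_I^S$ is the interaction built from $\psi_0$ alone, the triangle inequality gives

$$\Big|\,|\langle H_I\rangle|^{1/2}-|\langle H_I^S\rangle|^{1/2}\Big|\le C(T/W)^{1/2}. \tag{11}$$

We also have $|\langle H_I^S\rangle|\le CW^2D$ and $\langle N_{\rm out}\rangle\le CT/W^2$, where $N_{\rm out}=\sum_{j\ge1}N_j$.

Using these bounds at one sufficiently large $W$ gives $0\ge\langle H(\mathbf q)\rangle\ge T/2-CD$. Hence $T$, the particle number and $|\langle H_I\rangle|$ are all at most $CD$. For general $W$ it follows that $\langle H_I-H_I^S\rangle=\mathfrak r$ and $\langle N_{\rm out}\rangle=\mathfrak r$. The outer modes lie above $\mu$, so we may drop them in a lower bound.

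Inside the shell,

$$\epsilon_-(\mathbf p+\mathbf q)=\frac{x^2}2+U(\mathbf e)+x\,\mathbf e\cdot\mathbf q+\frac{(\mathbf e\cdot\mathbf q)^2}2+O(1/\lambda). \tag{12}$$

With suitable phases, the lower-band spinors obey $\chi_{\mathbf p+\mathbf q}=\chi_{\mathbf p}+O(1/\lambda)$. At a cost $o(D)$ we may therefore put $c_{\mathbf p\sigma}=\chi_{\mathbf p\sigma}a_{\mathbf p}$ in $H_I^S$, where $a_{\mathbf p}$ annihilates a shell mode.

Finally, we replace $G$ and $\mu$ by

$$G_S=\frac{4D}{\sum_S1/E},\qquad \mu_S=\bar\mu-\frac{G_S}{2D}\sum_Sv^2 . \tag{13}$$

By Eqs. (6) and (10) this costs $\mathfrak r$, and it makes the gap equation exact on $S$. All momentum sums in the rest of the proof run over $S$.

*Large momentum transfers.* A term $c^\dagger_{\mathbf p_1\uparrow}c^\dagger_{\mathbf p_2\downarrow}c_{\mathbf p_3\downarrow}c_{\mathbf p_4\uparrow}$ of $H_I^S$ has three transfers: $\mathbf p_1+\mathbf p_2$, $\mathbf p_1-\mathbf p_4$ and $\mathbf p_1-\mathbf p_3$. Phase-space counting suggests that a term matters only if one of them is small [19,20]. We prove this in operator norm, using the squaring argument of Hastings and O'Donnell [21] (see also Ref. [22]).

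Let $m_1,\dots,m_{2M}$ be Majorana operators with $m_a^2=1$. For a real, totally antisymmetric tensor $J$, put $\hat J=\sum J_{abcd}m_am_bm_cm_d$. Regard $J$ as a symmetric matrix with indices $(ab),(cd)$ and Schatten norms $\|J\|_2,\|J\|_4$. Then

$$\|\hat J\|^2\le12M\|J\|_2^2+342M^2\|J\|_4^2 . \tag{14}$$

To prove this, write $\hat J=\sum_am_at_a$ with $t_a=\sum J_{abcd}m_bm_cm_d$. The Cauchy-Schwarz inequality gives $\|\hat J\|^2\le2M\|\sum_at_a^\dagger t_a\|$. Each $t_a^\dagger t_a$ is Hermitian with real coefficients, so its parts of degree two and six vanish. Contracting indices gives

$$\sum_at_a^\dagger t_a=6\|J\|_2^2-9\hat J',$$

where $J'$ is the antisymmetrization of the matrix square $J^2$. In particular $\|J'\|_2\le\|J\|_4^2\le\|J\|_2^2$. The finite constant $\beta=\sup_J\|\hat J\|/\|J\|_2$ thus obeys $\beta^2\le12M+18M\beta$, so $\beta\le19M$. Inserting $\|\hat J'\|\le19M\|J\|_4^2$ proves Eq. (14).

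Next, let $n_{\mathbf Q}$ be the number of $\mathbf p\in S$ with $\mathbf Q-\mathbf p\in S$. Then $\sum_{\mathbf Q}n_{\mathbf Q}=M^2$, and

$$n_{\mathbf Q}\le C_WD/Q\quad(0<Q\le\lambda),\qquad n_{\mathbf Q}\le C_WD^{1/2}\quad(Q>\lambda). \tag{15}$$

Indeed, the lattice cells of the counted points lie in the intersection of two slightly thicker shells. There $\mathbf e\cdot\mathbf Q/Q$ is within $C_W/Q$ of $Q/2\lambda$. In 3D such directions have measure at most $C_W/Q$. In 2D the same bound holds for $Q\le\lambda$, and the bound $C_WQ^{-1/2}$ holds always. This gives Eq. (15). Since $d\le3$, it follows that

$$\sum_{Q>R}n_{\mathbf Q}^2\le C_WD^3[R^{-1}+o(1)],\qquad \sum_{Q>R}n_{\mathbf Q}^4\le C_WD^4[R^{-1}+o(1)].$$

Now collect the terms of $H_I^S$ whose three transfers all exceed $R$. Each nonzero term involves four distinct modes, and their sum is Hermitian. The sum therefore equals $(G_S/D)\hat J$, where $J$ is the real part of an average of 24 signed permutations of a tensor with bounded entries.

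As a matrix, each permuted tensor is a direct sum of blocks labelled by one transfer $\mathbf Q$ with $Q>R$. Each block has size at most $4n_{\mathbf Q}$, so its Schatten norms are at most $Cn_{\mathbf Q}$. Hence

$$\|J\|_2^2\le C\sum_{Q>R}n_{\mathbf Q}^2,\qquad \|J\|_4^4\le C\sum_{Q>R}n_{\mathbf Q}^4 .$$

By Eq. (14), the collected terms have norm at most $C_WD[R^{-1/4}+o(1)]=\mathfrak r$.

Only $O(D)$ terms have two small transfers. Their total norm is $O(1)$, so we may treat the three small-transfer channels separately. Define

$$P_{\mathbf Q}=\sum_{\mathbf p}c_{\mathbf Q-\mathbf p\downarrow}c_{\mathbf p\uparrow},\qquad \rho_{\mathbf Q\sigma}=\sum_{\mathbf p}c^\dagger_{\mathbf p-\mathbf Q\sigma}c_{\mathbf p\sigma},\qquad s_{\mathbf Q}=\sum_{\mathbf p}c^\dagger_{\mathbf p-\mathbf Q\downarrow}c_{\mathbf p\uparrow}.$$

Up to reordering terms of norm $O(1)$, the three channels give

$$-\frac{G_S}D\sum_{Q\le R}\Big[P^\dagger_{\mathbf Q}P_{\mathbf Q}+\tfrac12\big(\rho^\dagger_{\mathbf Q\uparrow}\rho_{\mathbf Q\downarrow}+{\rm h.c.}\big)-s^\dagger_{\mathbf Q}s_{\mathbf Q}\Big].$$

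Dropping positive squares, and writing $\rho_{\mathbf Q}=\rho_{\mathbf Q\uparrow}+\rho_{\mathbf Q\downarrow}$, we obtain

$$H_I^S\ge-\frac{G_S}D\sum_{Q\le R}\Big[P^\dagger_{\mathbf Q}P_{\mathbf Q}+\tfrac14\rho^\dagger_{\mathbf Q}\rho_{\mathbf Q}\Big]-\mathfrak r . \tag{16}$$

*Collective fields.* We now replace the remaining fields by numbers, in the spirit of the approximating Hamiltonian method [12]. Let $A_1,\dots,A_k$ be the Hermitian and anti-Hermitian parts (the latter divided by $i$) of the $P_{\mathbf Q}$ and $\rho_{\mathbf Q}$ in Eq. (16). Their number is independent of $\lambda$. They are quadratic operators with bounded coefficient matrices, so they and their commutators have norm $O(D)$.

Measure the $A_j$ in turn, using the Kraus operators

$$F_t=(2\pi D)^{-1/4}e^{-(A_j-t)^2/4D}.$$

For any operator $X$, the integral $\int dt\,F_tXF_t$ is the average of $e^{i\tau A_j}Xe^{-i\tau A_j}$ over a centered Gaussian $\tau$ of variance $1/4D$. One measurement thus changes the outcome-averaged expectation of $X$ by at most

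$$\|[A_j,X]\|/(2\sqrt D). \tag{17}$$

For the shell kinetic energy, the shell particle number and the field terms in Eq. (16), this change is $O(D^{1/2})$.

Just after $A_j$ gives the outcome $t_j$, the mean of $(A_j-t_j)^2$ is $D$. By Eq. (17), later measurements change this mean by $O(D^{3/2})$. So the variance of each $A_j$ in the final conditional states is $O(D^{3/2})$ on average. Replacing $\langle A_j^2\rangle/D$ by $\langle A_j\rangle^2/D$ therefore costs $O(D^{1/2})$.

Let an overbar on an expectation value denote the average over outcomes, and put $\gamma_{\mathbf{pp}'}=\langle a^\dagger_{\mathbf p'}a_{\mathbf p}\rangle$ in a conditional state. We have shown that

$$\langle H(\mathbf q)\rangle\ge\overline{\mathcal E+\sum_{\mathbf p}\big[x\,\mathbf e\cdot\mathbf q+\tfrac12(\mathbf e\cdot\mathbf q)^2\big]\gamma_{\mathbf{pp}}}-\mathfrak r, \tag{18}$$

where

$$\mathcal E=\sum_{\mathbf p}\Big(\frac{x^2}2+U-\mu_S\Big)\gamma_{\mathbf{pp}}-\frac{G_S}D\sum_{Q\le R}\Big[|\langle P_{\mathbf Q}\rangle|^2+\tfrac14|\langle\rho_{\mathbf Q}\rangle|^2\Big].$$

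*Stability of the paired state.* We next bound $\mathcal E$ in an arbitrary state, which need not be uniform. By time reversal, $c_{-\mathbf p}=(-\chi^*_{\mathbf p\downarrow},\chi^*_{\mathbf p\uparrow})^T\tilde a_{\mathbf p}$, where $\tilde a_{\mathbf p}$ is a phase times $a_{-\mathbf p}$. Put $\alpha_{\mathbf{pp}'}=\langle\tilde a_{\mathbf p'}a_{\mathbf p}\rangle$ and $Z=(\alpha,\gamma)$. The pairing and density channels then have the same form factor:

$$\big(2\langle P_{\mathbf Q}\rangle,\langle\rho_{\mathbf Q}\rangle\big)=\sum_{\mathbf p}\chi^\dagger_{\mathbf p-\mathbf Q}\chi_{\mathbf p}\,Z_{\mathbf p,\mathbf p-\mathbf Q}. \tag{19}$$

We rotate the global particle-number phase so that $\sum\alpha_{\mathbf{pp}}\ge0$. This changes neither $\mathcal E$ nor any number-conserving observable.

Let $\Gamma$ be the one-body density matrix of the Nambu spinors $(a_{\mathbf p},\tilde a_{\mathbf p}^\dagger)$, so that $0\le\Gamma\le1$. Let $\mathsf h=\xi\tau_z-\Delta\tau_x$, with Pauli matrices $\tau$ in Nambu space. The BCS state has $\Gamma^0=(1-\mathsf h/E)/2$, $Z^0_{\mathbf{pp}'}=(uv,v^2)\delta_{\mathbf{pp}'}$ and $\mathcal E=\mathcal E_0$. Write $b_{\mathbf p}$ for its quasiparticles, $\delta\Gamma=\Gamma-\Gamma^0$ and $\delta Z=Z-Z^0$.

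The quasiparticle energy is $\mathcal K=\sum E_{\mathbf p}\langle b^\dagger_{\mathbf p}b_{\mathbf p}\rangle=\frac12{\rm Tr}\,\mathsf h\,\delta\Gamma$. As in Ref. [23], the identity ${\rm Tr}\,\mathsf h\,\delta\Gamma={\rm Tr}\,E(\delta\Gamma^2+\Gamma-\Gamma^2)$ gives

$$\mathcal K\ge\sum_{\mathbf{pp}'}\frac{E_{\mathbf p}+E_{\mathbf p'}}2|\delta Z_{\mathbf{pp}'}|^2 . \tag{20}$$

Define the real vector $\mathbf y=(y_\alpha,y_\gamma)=(G_S/4D)\sum\delta Z_{\mathbf{pp}}$. Expanding $\mathcal E$ about $Z^0$ and using Eq. (13), we find exactly

$$\mathcal E-\mathcal E_0=\mathcal F-\frac{G_S}{4D}\sum_{0<Q\le R}\Big|\sum_{\mathbf p}\chi^\dagger_{\mathbf p-\mathbf Q}\chi_{\mathbf p}Z_{\mathbf p,\mathbf p-\mathbf Q}\Big|^2,\qquad \mathcal F=\mathcal K-\frac{4D}{G_S}|\mathbf y|^2. \tag{21}$$

Consider first the nonuniform terms. By the Cauchy-Schwarz inequality and Eq. (13), the diagonal part of the sum in Eq. (20) is at least $4D|\mathbf y|^2/G_S$. Hence $\mathcal F$ is at least the off-diagonal part of that sum.

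Again by Cauchy-Schwarz, the $\mathbf Q$ term of Eq. (21) is at most the $\mathbf p-\mathbf p'=\mathbf Q$ part of that sum times

$$\frac{G_S}{4D}\sum_{\mathbf p}\frac2{E_{\mathbf p}+E_{\mathbf p-\mathbf Q}} .$$

As $\lambda\to\infty$, this factor is asymptotically at most $(G_S/G)\kappa_{\mathbf Q}$, where

$$\kappa_{\mathbf Q}=\frac G4\int\frac2{E(x,\mathbf e)+E(x-\mathbf e\cdot\mathbf Q,\mathbf e)} .$$

The inequality $2/(E+\tilde E)\le(1/E+1/\tilde E)/2$ is strict unless $E=\tilde E$. Together with the gap equation, it gives $\kappa_{\mathbf Q}<1$ for $\mathbf Q\ne0$. Also $\kappa_{\mathbf Q}\to0$ as $Q\to\infty$, so the supremum over nonzero lattice vectors is below one. Therefore $\mathcal E-\mathcal E_0\ge c\mathcal F$.

It remains to control the uniform shift $\mathbf y$. Put $\mathsf h'=(\xi-2y_\gamma)\tau_z-(\Delta+2y_\alpha)\tau_x$, with eigenvalues $\pm E'$. Then

$$\mathcal F=\tfrac12{\rm Tr}\,\mathsf h'\delta\Gamma+\sum_{\mathbf p}\frac{|\mathbf y|^2}{E}.$$

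We use ${\rm Tr}\,\mathsf h'\Gamma\ge-\sum E'$ and $4|\mathbf y|^2=E^2+E'^2-{\rm tr}\,\mathsf h\mathsf h'$, where tr is the $2\times2$ trace. This gives

$$\mathcal F\ge\sum_{\mathbf p}\frac{(E'_{\mathbf p}-E_{\mathbf p})^2}{4E_{\mathbf p}} . \tag{22}$$

Fix two separated bounded intervals of $\xi$, each containing at least $cD$ modes. Pick one mode from each, and let $\zeta$ be the sum of their two values of $|E'-E|$. If $\zeta\ge1$, then $2|\mathbf y|\le E'+E\le C\zeta$. If $\zeta\le1$, then for both modes

$$E'^2-E^2=(\Delta+2y_\alpha)^2-\Delta^2+4y_\gamma^2-4\xi y_\gamma$$

has modulus at most $C\zeta$. Subtracting the two relations gives $|y_\gamma|\le C\zeta$. Our phase choice ensures $\Delta+2y_\alpha\ge0$, so $|y_\alpha|\le C\zeta$ as well.

Averaging over the two modes in Eq. (22) gives $\mathcal F\ge cD|\mathbf y|^2$. Thus $\mathcal K\le C\mathcal F$, and every state satisfies

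$$\mathcal E\ge\mathcal E_0+c\mathcal K . \tag{23}$$

For the opposite bound, we use the BCS state on $S$, built from the eigenmodes of $h(\mathbf p+\mathbf q)$, with the outer modes empty. Its Fock term is proportional to the squared spin density, which cancels between $\pm\mathbf p$ up to $O(1/\lambda)$. The term $x\,\mathbf e\cdot\mathbf q$ also cancels between $\pm\mathbf p$. Wick's theorem gives

$$\Omega(\mathbf q)\le\mathcal E_0+\tfrac12\sum_{\mathbf p}(\mathbf e\cdot\mathbf q)^2v^2+\mathfrak r . \tag{24}$$

*Condensed density.* For a ground state $\Psi$, Eqs. (18), (23) and (24) at $\mathbf q=0$ yield

$$\Omega(0)=\mathcal E_0+\mathfrak r,\qquad\overline{\mathcal K}=\mathfrak r . \tag{25}$$

Equation (20) implies

$$\sum_{\mathbf p}|\delta\gamma_{\mathbf{pp}}|\le(4D\mathcal K/G_S)^{1/2}. \tag{26}$$

Since $\langle N_{\rm out}\rangle=\mathfrak r$, we obtain $N=\sum v^2+\mathfrak r$, and so $N/D\to\nu$.

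Let $\mathcal N=\sum b^\dagger b$, so that $\langle\mathcal N\rangle\le\mathcal K/\Delta$. We use Lemma 3.1 of Ref. [24]. It states that each of $\sum O_{ij}b_i^\dagger b_j$, $\sum O_{ij}b_ib_j$ and $\sum O_{ij}b_i^\dagger b_j^\dagger$ maps a unit vector to a vector of norm at most $2\|O\|_2\langle\mathcal N+1\rangle^{1/2}$.

For $\phi$ supported in $S\times S$, normal ordering $B_\phi$ in the $b$'s therefore gives, in every state,

$$\Big|\langle B_\phi^\dagger B_\phi\rangle^{1/2}-|(\phi,\phi^0)|\Big|\le C\langle\mathcal N+1\rangle^{1/2}. \tag{27}$$

Here $\phi^0_{ij}=\langle a_ja_i\rangle_{\rm BCS}$ has squared norm $\sum u^2v^2$.

The same lemma shows that $B_\phi$ and $[A_j,B_\phi]$ have norm $O(D^{1/2})$. By Eq. (17), the measurements change the mean of $B_\phi^\dagger B_\phi$ by only $O(D^{1/2})$. For a general $\phi$, the part that involves an outer mode changes $\|B_\phi\Psi\|$ by at most $2\langle N_{\rm out}\rangle^{1/2}$.

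Averaging Eq. (27) over outcomes and using Eq. (25), we find for the ground state, uniformly in $\phi$,

$$\langle B_\phi^\dagger B_\phi\rangle=|(\phi,\phi^0)|^2+\mathfrak r . \tag{28}$$

The two-body density matrix is thus of rank one, up to $\mathfrak r$ in operator norm. Its largest eigenvalue is $\sum u^2v^2+\mathfrak r$, and all others are $\mathfrak r$. Since $N$ and these eigenvalues do not depend on $W$ or $R$, this proves the first part of the theorem.

*Superfluid density.* We apply Eq. (18) to a lowest eigenvector of $H(\mathbf q)$. The Bogoliubov transformation preserves the difference between the occupations of $\mathbf p$ and $-\mathbf p$. The coefficient $x\,\mathbf e\cdot\mathbf q$ is odd in $\mathbf p$, and $|x|\le CE$. Hence

$$\Big|\sum x\,\mathbf e\cdot\mathbf q\,\gamma_{\mathbf{pp}}\Big|=\Big|\sum x\,\mathbf e\cdot\mathbf q\,\langle b_{\mathbf p}^\dagger b_{\mathbf p}\rangle\Big|\le C|\mathbf q|\mathcal K .$$

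Equation (26) controls the term quadratic in $\mathbf q$. With Eq. (23), we get

$$\Omega(\mathbf q)\ge\mathcal E_0+\tfrac12\sum(\mathbf e\cdot\mathbf q)^2v^2+\overline{(c-C|\mathbf q|)\mathcal K-C|\mathbf q|^2\sqrt{D\mathcal K}}-\mathfrak r . \tag{29}$$

Choose $q_0$ so that $Cq_0\le c/2$. Completing the square bounds the averaged term below by $-C|\mathbf q|^4D$. The off-diagonal averages $\int e_ie_jv^2$ vanish by reflection symmetry. Equations (24), (25) and (29) now give Eq. (9), which completes the proof.

The superfluid fraction tensor is therefore ${\rm diag}(f_i)$, and

$$f_i>0,\qquad\sum_{i=1}^df_i=1 . \tag{30}$$

Each atom responds to the twist only along its own radial direction, which is why the trace is one. The minimum defining $\Omega(\mathbf q)$ runs over all total momenta, so this is a true ground-state stiffness. The trial state in Eq. (24) has zero momentum, so Eq. (9) also holds when the minimum is restricted to that sector.

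*Results and discussion.* We first take isotropic SOC, $U_i=0$. Then $f_i=1/d$ throughout the crossover. These values correspond to the weak-attraction pair masses $4m$ and $6m$ found in Refs. [5,6].

With $z=\bar\mu/\Delta$ and $t=\xi/\Delta$, integration by parts turns Eq. (7) into

$$f_c=\frac{\int_{-z}^\infty dt\,\sqrt{t+z}\;t\,(1+t^2)^{-2}}{\int_{-z}^\infty dt\,\sqrt{t+z}\,(1+t^2)^{-3/2}} . \tag{31}$$

This is a weighted mean of the increasing function $t/\sqrt{1+t^2}$. For $z'>z$, the ratio of the two weights decreases with $t$. Hence $f_c$ decreases strictly with $z$, from one at $z=-\infty$ to zero at $z=+\infty$.

At fixed $G$, the gap equation has exactly one solution for each $z$ and at most one for each $\bar\mu$. The map $z\mapsto\bar\mu$ is thus continuous and injective. It is increasing, because $z$ and $\bar\mu$ have the same sign. Differentiating Eq. (6) gives

$$\frac{d\nu}{d\bar\mu}=\frac{\Delta^2}2\int E^{-3}+\frac{(\int\xi E^{-3})^2}{2\int E^{-3}}>0 .$$

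By scaling, $f_c$ is therefore a strictly decreasing function of $\nu/G\propto n/(g\lambda^{2d-2})$, where $n=N/V$. At fixed density and attraction, stronger SOC raises the condensed fraction toward one.

For comparison, keep $N,g,L$ and the cutoff, but switch the SOC off. In every state of zero total momentum the twist then adds exactly $N|\mathbf q|^2/2$, which is the Galilean value $f_i=1$.

The condensed fraction of this gas tends to zero. Its Fermi energy is at least $c\lambda$, where $\lambda$ is the SOC strength before the switch. Splitting the field at $p=Yk_F$ with $Y\ge1$, and estimating as for Eq. (11), gives

$$|\langle H_I\rangle|\le C(Y^dN+T/Y^2).$$

The ground state obeys $T+\langle H_I\rangle\le T_F$, where $T_F\gg N$ is the kinetic energy of the Fermi sea. Letting $Y$ grow slowly yields $T=T_F[1+o(1)]$. There are then only $o(N)$ particles and holes relative to the sea. Equation (27), applied to the sea with $\phi^0=0$, gives $N_c=o(N)$.

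Isotropic SOC thus moves the condensed and superfluid fractions from $(0,1)$ to $(f_c,1/d)$. This is the opposite effect of Ref. [3], now for the exact ground state.

With anisotropy, Eq. (30) turns out to be the only constraint.

**Corollary.** *For every $f_c\in(0,1)$ and all $f_i>0$ with $\sum f_i=1$, there are parameters $G,U_i,\mu$ for which Eqs. (8) and (9) hold with these values.*

To prove this, write $\xi=x^2/2+\sum w_ie_i^2$ with $w_i=U_i-\bar\mu$. Every $\mathbf w\in\mathbb R^d$ is allowed. The function

$$\Phi_\Delta(\mathbf w)=\tfrac12\int(E-\xi)\ge0$$

has derivatives $\partial_i\Phi_\Delta=-\int e_i^2v^2$. Its Hessian $\int e_i^2e_j^2\Delta^2/2E^3$ is positive definite.

Given $f_i$ and $\nu>0$, we minimize $\Phi_\Delta+\nu\sum f_iw_i$. For large $|\mathbf w|$, either the linear term exceeds a constant times $|\mathbf w|$, or $\min w_i\le-c|\mathbf w|$. In the second case $\Phi_\Delta\ge c|\mathbf w|^{3/2}$. A unique minimizer therefore exists. It depends continuously on $\nu$ and realizes the prescribed $\nu$ and $f_i$. It remains to show that $f_c$ sweeps $(0,1)$ as $\nu$ varies at $\Delta=1$.

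For large $\nu$, we use that $\int E^{-2}$ is bounded uniformly in $\mathbf w$. This gives $f_c\le C/\nu\to0$.

Small $\nu$ is equivalent, by scaling, to $\Delta\to0$ with $\nu=\Delta^2$. On the open orthant $w_i>0$, the function $\Phi_\Delta/\Delta^2$ converges locally uniformly to the strictly convex function $\Phi_*=\int1/4\xi$. The minimum of $\Phi_*+\sum f_iw_i$ over the closed orthant lies in the interior, because $\partial_i\Phi_*=-\int e_i^2/4\xi^2$ diverges at $w_i=0$. By convexity, the minimizers for small $\Delta$ converge to this point. Then $\xi$ is bounded away from zero and $v^2\to0$ uniformly, so $f_c\to1$. The intermediate value theorem proves the corollary.

As an example, take $d=2$, $U_1=0$, $\bar\mu<0$ and $\Delta\to0$. Then $f_c\to1$, and with $K=U_2/|\bar\mu|$,

$$f_2\to\frac{\int_0^{\pi/2}d\theta\,\sin^2\theta\,(1+K\sin^2\theta)^{-3/2}}{\int_0^{\pi/2}d\theta\,(1+K\sin^2\theta)^{-3/2}}\simeq\frac{\ln K}{2K}\qquad(K\gg1). \tag{32}$$

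The ratio of Dresselhaus to Rashba coupling is only $O(\lambda^{-2})$. It is nevertheless enough to bring $f_2$ as close to zero as desired while nearly every atom is condensed. A loss of superfluid density is known near the phase transition of Raman-coupled bosons [25]. Here it occurs for paired fermions with a time-reversal-invariant Hamiltonian.

*Conclusions.* We have proved pair condensation and superfluidity for the exact ground state of a strongly spin-orbit-coupled Fermi gas in 2D and 3D, throughout its BCS-BEC crossover. The superfluid fraction tensor has unit trace. Apart from this constraint and positivity, it is independent of the condensed fraction.

The limiting values do not depend on the cutoff or the box size, but the constants in the proof do. We have not taken the infinite-volume limit at fixed $\lambda$. The theorem also does not cover resonant interactions, nonzero temperature, or purely planar Rashba SOC in 3D. Extending Eqs. (8) and (9) to these cases would require further estimates.

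---

**References**

[1] L. P. Gor'kov and E. I. Rashba, Phys. Rev. Lett. **87**, 037004 (2001).

[2] J. P. Vyasanakere, S. Zhang, and V. B. Shenoy, Phys. Rev. B **84**, 014512 (2011).

[3] K. Zhou and Z. Zhang, Phys. Rev. Lett. **108**, 025301 (2012); arXiv:1110.3565.

[4] L. Dell'Anna, G. Mazzarella, and L. Salasnich, Phys. Rev. A **84**, 033633 (2011).

[5] L. He and X.-G. Huang, Phys. Rev. Lett. **108**, 145302 (2012).

[6] L. He and X.-G. Huang, Phys. Rev. B **86**, 014511 (2012).

[7] J. P. Vyasanakere and V. B. Shenoy, Phys. Rev. A **86**, 053617 (2012).

[8] M. Iskin, Phys. Rev. A **97**, 063625 (2018).

[9] *Effect of anisotropic spin-orbit coupling on condensation and superfluidity of a two dimensional Fermi gases*, arXiv:2306.15882.

[10] J. Lee and D.-H. Kim, Phys. Rev. A **95**, 043609 (2017).

[11] H. Shi, P. Rosenberg, S. Chiesa, and S. Zhang, Phys. Rev. Lett. **117**, 040401 (2016).

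[12] N. N. Bogolyubov, Jr., *A Method for Studying Model Hamiltonians* (Pergamon, Oxford, 1972).

[13] C. Hainzl and R. Panza, arXiv:2609.04060.

[14] *A quantitative de Finetti theorem for fermion pairs*, arXiv:2612.22877.

[15] J. Herzog-Arbeitman, E. Khalaf, and Z. Han, arXiv:2608.27446.

[16] E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. B **66**, 134529 (2002).

[17] M. E. Fisher, M. N. Barber, and D. Jasnow, Phys. Rev. A **8**, 1111 (1973).

[18] C. N. Yang, Rev. Mod. Phys. **34**, 694 (1962).

[19] R. Shankar, Rev. Mod. Phys. **66**, 129 (1994).

[20] E. Berg, M. S. Rudner, and S. A. Kivelson, Phys. Rev. B **85**, 035116 (2012).

[21] M. B. Hastings and R. O'Donnell, arXiv:2110.10701.

[22] M. R. Christiansen, arXiv:2305.00834.

[23] V. Bach, J.-M. Barbaroux, B. Helffer, and H. Siedentop, Commun. Math. Phys. **201**, 445 (1999).

[24] N. Benedikter, M. Porta, and B. Schlein, Commun. Math. Phys. **331**, 1087 (2014).

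[25] Y.-C. Zhang, Z.-Q. Yu, T. K. Ng, S. Zhang, L. Pitaevskii, and S. Stringari, Phys. Rev. A **94**, 033635 (2016).
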